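# Elastic excitable solitons: Threshold, reflection, and speed recovery of pulses in a mass-conserving actin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulses in excitable media usually destroy each other when they meet. Simulations of an actin model by Yochelis, Beta, and Gov indicated that mass conservation allows them to survive, but a proof has been lacking. Here we prove soliton-like behavior in that model for an open set of parameters, with a slow inhibitor and slowly diffusing filaments. Above a sharp explicit threshold, and at any distance from it, a pulse is reflected by a no-flux wall, or equivalently by its mirror image. It recovers its shape and an explicit speed, and repeats this forever. These pulses turn without merging. For collisions that do involve merging, we give an explicit condition that rules out extinction.

## I. Introduction

Whether a wave survives a collision determines what it can do in a living system. Annihilation keeps nerve and cardiac signals directed, whereas survival would let a cell sustain waves without repeatedly triggering them. Yochelis, Beta, and Gov [1,2] found numerically that pulses in a mass-conserving reaction–diffusion (RD) model of actin survive over a broad parameter range, and called them *excitable solitons*. Morita and Tanaka [3] later constructed stationary spikes in this model and singled out a rigorous treatment of its soliton-like dynamics as a challenge.

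In other RD media, reflection has been analyzed for very slow pulses and camphor discs, close to a drift bifurcation [4–6]. For pulses of finite speed, the approach preceding a collision is understood [7]. Global coupling is known to help traveling spots survive [8], and oscillating spikes in three-component media have been described by asymptotics [9]. A related literature treats point particles repelled by their own secretion, including the logarithmic response studied by Grima [10]. Anderson and Dean [11] examined the reflection of a linearly responding particle by approximate and numerical methods.

Here we show that the model of Ref. [1] has pulses that reflect elastically infinitely often, arbitrarily far from the drift bifurcation. We first reduce the RD equations to a self-repelled particle, with an error that is uniform in time. We then determine the nonlinear dynamics of this particle, without assuming that it is slow. To our knowledge, the reduction for this model and the global result on speed recovery are both new.

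## II. Mass-conserved model and the soliton regime

Filaments $N$, monomers $S$, and inhibitor $I$ obey [1]

$$
\begin{aligned}
N_t&=\frac{N^2S}{1+I}-N+D_NN_{xx},\\
S_t&=-\frac{N^2S}{1+I}+N+S_{xx},\\
I_t&=k_NN-k_II+D_II_{xx},
\end{aligned}\tag{1}
$$

on $0<x<L$ with no-flux boundaries. A bar denotes a spatial average, and $\bar N+\bar S=A$ is conserved. By even extension, a collision with a wall is a head-on collision of two mirror-image pulses.

For $D_I>0$ let $\ell=\sqrt{D_I/k_I}$, and define

$$
\Lambda=\frac L\ell,\quad \gamma=\frac{D_N}{D_I},\quad \theta=\frac{k_I}{k_NA\Lambda},\quad \varepsilon=\frac{\sqrt{D_N}}{\ell}=\sqrt{\gamma k_I}.
$$

The control parameter is

$$
\sigma=\frac{\gamma-1}{2\theta}=\frac{k_NAL\,(D_N-D_I)}{2D_I\sqrt{D_Ik_I}},\tag{2}
$$

and for $\sigma>1$ we put $c=2\sqrt{\sigma^2-1}$.

We use the coordinates $y=x/\sqrt{D_N}$, $z=\varepsilon y$, and $T=k_It$. Set $N=N_0n$, $S=s/(\theta N_0)$, and $I=\psi/\theta$, with $N_0=A\Lambda/(6\varepsilon)$. Then

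$$
\begin{gathered}
n_t=n_{yy}+\mathcal R,\qquad s_t=s_{xx}-\theta N_0^2\mathcal R,\qquad \psi_T=\psi_{zz}-\psi+\frac n{6\varepsilon},\\
\mathcal R=\frac{sn^2}{\theta+\psi}-n,\qquad \int n\,dy+\mu\bar s=6,\qquad \mu=\frac{36\varepsilon}{\theta A^2\Lambda}.
\end{gathered}\tag{3}
$$

The pulse profile is $w(\eta)=\frac32\operatorname{sech}^2(\eta/2)$. It satisfies $w''-w+w^2=0$, with $\int w=\int w^2=6$, $\int w^3=36/5$, and $\int w'^2=6/5$.

To describe the inhibitor trail, introduce

$$
G(z,\tau)=\frac{e^{-z^2/4\tau}}{\sqrt{4\pi\tau}},\qquad g=e^{-\tau}G,\qquad F=-g_z=\frac{zg}{2\tau}.
$$

For a path $X(T)$, let $X_j$ run over $\pm X+2k\Lambda$, $k\in\mathbb Z$. A pulse following this path produces the field

$$
\Psi_\varepsilon[X](z,T)=\sum_j\int_0^\infty\big(g(\cdot,\tau)*w_\varepsilon\big)\big(z-X_j(T-\tau)\big)\,d\tau ,
$$

where $w_\varepsilon(z)=w(z/\varepsilon)/(6\varepsilon)$.

We start from a pulse at the center of the domain, with the trail left by the path $X(T)=\max(1,\Lambda/2+cT)$, $T\le0$. With $h=\varepsilon^{3/4}$ and $\eta=y-\Lambda/(2\varepsilon)$, we allow all nonnegative $C^1$ data of mean mass $A$ such that

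$$
\begin{gathered}
|n-w(\eta)|+|n_y-w'(\eta)|<he^{-|\eta|/2},\qquad \|\psi-\Psi_\varepsilon[X]\|_{C^1}<h,\\
|\bar s-\theta-\psi(\Lambda/2,0)|<h,\qquad \|s-\bar s\|_\infty<h^2 .
\end{gathered}\tag{4}
$$

This set is open among such data. It is nonempty for small $\varepsilon$, since one may take $s$ constant and $n=[1-O(\varepsilon)]w$.

**Theorem.** *Fix $\gamma,\theta>0$ with $\sigma>1$, and $\delta>0$. There are $\rho,a,T_*,\Lambda_0>0$ with the following property. For every $\Lambda\ge\Lambda_0$ and $A>0$ there is $k_*>0$ such that, if $k_I<k_*$ and $D_N<k_I^3$, each solution starting in (4) is global and has a path $X(T)\in[\rho,\Lambda-\rho]$ for which:*

*(i) $|n(y,t)-w(y-X(T)/\varepsilon)|\le C\varepsilon^{3/4}$ for all $y$ and $t$.*

*(ii) The pulse alternately visits the collision zones $X\le a$ and $X\ge\Lambda-a$ infinitely often. Each visit lasts at most $T_*$.*

*(iii) On every passage between the zones it moves monotonically, with $\big||X'|-c\big|<\delta$.*

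*The constants can be chosen locally uniformly, so the parameters of Eq. (1) that are covered form a set with nonempty interior.*

In the original units the speed $c$ is

$$
\sqrt{\big[k_NAL(D_N-D_I)/D_I\big]^2-4D_Ik_I}\,.
$$

The ratio $D_N/D_I$ and the number $\sigma$ can both be arbitrarily large. The theorem also allows $A<k_N/k_I+2$, where the stable rest state $(0,A,0)$ is the only nonnegative uniform steady state. Sections III–V contain the proof.

## III. Stability of the pulse and its law of motion

We will show that

$$
X'(T)=\mathcal V[X](T)+o(1),\qquad
\mathcal V[X]=\frac{2\gamma\sum_j\int_0^\infty F(d_j,\tau)\,d\tau}{\theta+\sum_j\int_0^\infty g(d_j,\tau)\,d\tau},\tag{5}
$$

where $d_j=X(T)-X_j(T-\tau)$. The error tends to zero with $\varepsilon$, uniformly in $T>0$.

### A. Bounds on the speed and on the distance to a wall

The constants in this subsection depend only on $\gamma$ and $\theta$, provided $\Lambda\ge4$. The kernel satisfies

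$$
|F|\le\frac{Ce^{-\tau}}\tau,\qquad |F_z|\le\frac{Ce^{-\tau}}{\tau^{3/2}},\qquad \int_0^\infty F\,d\tau=\tfrac12\operatorname{sgn}(z)e^{-|z|}.\tag{6}
$$

Images that stay at distance at least $D\ge1$ contribute $O(e^{-D/2})$ to both sums in (5).

Suppose $|X'|\le V$ with $V\ge1$. For the pulse itself and its two nearest images, split the integral at $\tau=V^{-2}$. Below this value, $F(d_j(\tau),\tau)=F(d_j(0),\tau)+O(V\tau^{-1/2})$. Above it, use the first bound in (6). This gives $|\mathcal V|\le C(1+\ln V)$. We fix $V>c$ so large that $|\mathcal V|\le V-1$.

Now let $X=X(T)$ tend to zero. A pair of sources at $\pm X_j$ contributes $F(X_j+X,\tau)-F(X_j-X,\tau)$. The distant pairs give $O(X)$, and the nearest pair gives $O(\sqrt X)$ over $\tau>X$. Over $\tau<X$ the nearest pair gives

$$
\int_0^XF(2X,\tau)\,d\tau+O(V\sqrt X)\longrightarrow\tfrac12 .
$$

The denominator of (5) is bounded. Hence there is $\rho\in(0,1/2)$ such that $\mathcal V$ is bounded below by a positive constant whenever $X(T)\le2\rho$. The mirror statement holds at the other wall.

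### B. Reduction of the RD equations

Constants may now depend also on $\Lambda$ and $A$. Let $\chi(\eta)$ be a smooth cutoff, equal to one for $|\eta|\le\rho/2\varepsilon$ and to zero for $|\eta|\ge\rho/\varepsilon$. The implicit function theorem defines $Y(t)$ through

$$
\phi(\eta,t)=\chi(\eta)\,n(Y+\eta,t)-w(\eta),\qquad \int\phi w'\,d\eta=0 .
$$

Put $X=\varepsilon Y$ and $\lambda=\bar s/[\theta+\psi(X,T)]$. Translating the prescribed past by $O(\varepsilon h)$ makes $X$ continuous at $T=0$, and changes the tolerances in (4) only by constant factors.

We work on the maximal time interval on which

$$
\rho\le X\le\Lambda-\rho,\quad |X'|\le V,\quad \|\phi\|_{H^1}+|\lambda-1|\le\varepsilon^{2/3},\quad \|s-\bar s\|_\infty\le\varepsilon^{4/3},\tag{7}
$$

and show that each bound improves.

*Tails.* By conservation, the source of $\psi$ has mass at most one. Thus $\psi\le C$, and therefore $s/(\theta+\psi)\le C_1$. Put $b=1/(4C_1)$, and fix $R$ so large that $w(R)<b/2$ and $\tanh(R/2)>1/2$. Since $Y_t=O(\varepsilon)$, the function

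$$
b\,\frac{\cosh(y/2)}{\cosh[(Y-R)/2]}
$$

is a supersolution of the $n$ equation on $0<y<Y-R$. It dominates $n$ initially and at $y=Y-R$. The same argument applies on the right. Together with Duhamel's formula for the derivative, this yields

$$
n+|n_y|\le Ce^{-|y-Y|/2}.
$$

All terms involving the cutoff are therefore exponentially small. The source of $\psi$ is $O(1/\varepsilon)$, so

$$
|\psi_z|\le C|\ln\varepsilon|+C\int_0^\infty e^{-\tau}\min\big(\varepsilon^{-1}\tau^{-1/2},\,1+\tau^{-1}\big)\,d\tau\le C|\ln\varepsilon| ,
$$

where the first term accounts for the initial data. Consequently

$$
\beta=\frac{\theta+\psi(X,T)}{\theta+\psi(X+\varepsilon\eta,T)}-1
\quad\text{satisfies}\quad|\beta|\le C\varepsilon|\ln\varepsilon|\,|\eta| .
$$

*Monomers.* The term $\mathcal R$ is bounded, and mean-free parts of $s$ decay at rate $\pi^2/L^2$. Since $L^2N_0^2=O(D_N/\varepsilon^4)=O(\varepsilon^2)$, we obtain $\|s-\bar s\|_\infty\le C\varepsilon^{3/2}$.

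Let $P=\int n^2/(\theta+\psi)\,dy$. Averaging the $s$ equation and using conservation gives

$$
\mu\bar s_t=6-P\bar s+O(\varepsilon).
$$

Here $P$ is bounded above and below. Moreover, $P_t$ is bounded, as follows by inserting (3) and integrating the diffusion terms by parts. Because $\mu=O(\varepsilon)$, the initial estimate $\bar s=6/P+O(h)$ persists. Equivalently,

$$
\lambda=1-\tfrac13\int w\phi\,d\eta+O(h).\tag{8}
$$

*Shape.* The perturbation satisfies

$$
\phi_t=\phi''-\phi+2w\phi+(\lambda-1+\beta)w^2+Y_t(w'+\phi')+E,\tag{9}
$$

with $\|E\|_{L^2}\le C\varepsilon^{4/3}$. By (8), this reads $\phi_t=\mathcal L\phi+O(h)$ in $L^2$, where

$$
\mathcal L\phi=\phi''-\phi+2w\phi-2w^2\frac{\int w\phi}{\int w^2}.\tag{10}
$$

Wei [12] proved that if the coefficient of the last term exceeds one (here it is two), every nonzero eigenvalue of this operator has negative real part, and its kernel is spanned by $w'$.

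The essential spectrum is $(-\infty,-1]$, and $\mathcal L^*w'=0$. Hence $\mathcal L$ generates an exponentially decaying analytic semigroup on the functions orthogonal to $w'$. Its norm from $L^2$ to $H^1$ is at most $Ct^{-1/2}e^{-t/C}$. Duhamel's formula and (8) then give

$$
\|\phi\|_{H^1}+|\lambda-1|\le Ch .\tag{11}
$$

*Position.* Multiply (9) by $w'$ and integrate. The linear terms in $\phi$ without $Y_t$ vanish, as does the term in $\lambda-1$. We are left with $\frac65Y_t=\frac13\int\beta_\eta w^3+O(\varepsilon^{4/3})$, that is,

$$
X'=-\frac{2\gamma}{\theta+\psi(X,T)}\,\frac{\int\psi_z(X+\varepsilon\eta,T)\,w^3\,d\eta}{\int w^3}+O(\varepsilon^{1/3}).\tag{12}
$$

The difference $\psi-\Psi_\varepsilon[X]$ has initial data $O(h)$ in $C^1$. Its source has $L^1$ norm $O(\varepsilon^{2/3}|\ln\varepsilon|)$ and supremum $O(1/\varepsilon)$. The kernel estimate used above therefore bounds it by $O(\varepsilon^{2/3}\ln^2\varepsilon)$ in $C^1$.

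Replacing $\psi$ by $\Psi_\varepsilon$ in (12) gives (5), except that $F$ and $g$ are averaged against *even* probability densities of width $\varepsilon$. Averaging preserves the oddness of $F$. For the pulse itself $|d|\le V\tau$, so the averaging changes $F$ by at most $C\min(V\tau^{-1/2},\varepsilon\tau^{-3/2})$, whose integral is $O(\sqrt\varepsilon)$. The images lie at distance at least $2\rho$, where the kernels are smooth. The change in $g$ is at most $Ce^{-\tau}\min(\tau^{-1/2},\varepsilon/\tau)$. This proves (5).

Section III A now gives $|X'|<V$ and prevents $X$ from reaching $\rho$ or $\Lambda-\rho$. All bounds in (7) have improved, so they hold forever. This proves global existence and part (i).

## IV. Dynamics in the collision zone

Let $\mathcal V_0$ denote (5) without images, and let $\mathcal V_+$ denote (5) with the single image $-X$. They approximate $\mathcal V$ up to errors that are exponentially small in the distance to the omitted walls.

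By (6) and dominated convergence, both are continuous under locally uniform convergence of $V$-Lipschitz paths (with $X\ge\rho$ for $\mathcal V_+$). A sequence of such paths that solves either law with vanishing error thus has a subsequence converging locally in $C^1$ to an exact solution, after translation in the case of $\mathcal V_0$. Below, $d(\tau)=X(T)-X(T-\tau)$.

### A. A moving pulse keeps moving

There are $\tau_0>0$, $v_0\in(0,c)$, and $q>1$ such that, if $X'\ge m$ on $[T-\tau_0,T]$ with $0<m\le2v_0$, then

$$
\frac{2\gamma}{\theta+1/2}\int_0^{\tau_0}F(d,\tau)\,d\tau\ge qm .\tag{13}
$$

To see this, write $\xi=d/\tau\in[m,V]$, so that $F=\frac12\xi e^{-\xi^2\tau/4}g(0,\tau)$. This function is unimodal in $\xi$. For small $m$ and $\tau\le\tau_0$ it is therefore at least $\frac12me^{-m^2\tau_0/4}g(0,\tau)$. Since $\int_0^\infty g(0,\tau)\,d\tau=1/2$, the factor $q$ can be taken arbitrarily close to $\gamma/(1+2\theta)$. This exceeds one precisely when $\sigma>1$.

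The denominator of $\mathcal V_0$ is at most $\theta+1/2$. Choose $\tau_1\ge\tau_0$ so that lags beyond $\tau_1$ contribute less than $(q-1)v_0/2$ to $\mathcal V_0$. We call a pulse *running* if $X'>v_0$ throughout the preceding interval of length $\tau_1$, or if the mirror condition holds.

By (13), $X'$ cannot subsequently fall to $v_0$ as long as $|X'-\mathcal V_0|<(q-1)v_0/2$. Hence there is $a_0$ such that, for small $\varepsilon$, a running pulse keeps running while $a_0\le X\le\Lambda-a_0$.

### B. A pulse cannot be trapped near a wall

Let $X\ge\rho$ be $V$-Lipschitz on $\mathbb R$, and suppose $X'=\mathcal V_+[X]$ for $T>0$. We claim that $X'\ge2v_0$ for all large $T$.

First, $X$ is unbounded for $T>0$. Otherwise, time translates converge to a solution on $\mathbb R$ that attains its supremum. At that time $X'=0$. But $d\ge0$ for all lags and the image term is strictly positive, so $\mathcal V_+>0$, a contradiction.

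Next, consider a *record time*, at which $X(T)=\max_{[0,T]}X=X(0)+H$ with $H\ge2$. Write $\int F(d,\tau)\,d\tau=\mathcal P_+-\mathcal P_-$, separating positive and negative $d$. Negative $d$ requires $\tau=T+u$ with $u\ge H/V$, and then $|d|\le Vu$. By (6),

$$
\mathcal P_-\le C(1+H)e^{-H/V}\,T^{-3/2}e^{-T}.
$$

On the other hand, $1\le d\le2$ on a set of lags in $[1/V,T]$ of measure at least $1/V$. Therefore

$$
\mathcal P_+\ge C^{-1}T^{-3/2}e^{-T}.
$$

Thus $\mathcal P_-/\mathcal P_+\to0$ as $H\to\infty$, uniformly in $T$. The image adds a positive term to the numerator and a vanishing term to the denominator. So $X'>0$ at every record time with $H$ large, and all later times are record times too. By (13), there is $q'>1$ such that eventually

$$
X'(T)\ge q'\min\Big\{2v_0,\ \min_{[T-\tau_0,T]}X'\Big\}.
$$

The minimum on the right is positive and cannot decrease. It grows by a factor $q'$ in each time $\tau_0$ until it reaches $2v_0$. This proves the claim.

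The conclusion is uniform and tolerates errors. There are $T_1,e_1>0$ such that every such path with $X(0)=a_0$ and $|X'-\mathcal V_+|\le e_1$ on $[0,T_1]$ is, at some time $T\le T_1$, running away from the wall with $X(T)>a_0$. Indeed, counterexamples with $T_1\to\infty$ and $e_1\to0$ would converge to a solution that violates the claim.

## V. Recovery of the speed and repeated collisions

### A. Uniqueness of the outgoing motion

Suppose $X'=\mathcal V_0[X]$ on all of $\mathbb R$, with $m=\inf X'>0$ and $M=\sup X'<\infty$. We show that $X'\equiv c$. We play the extreme speeds against each other, in the spirit of Wright's method for delay equations [13].

With $v=X'(T)$, $\xi=d/\tau\in[m,M]$, and $p=\gamma/(\gamma-1)>1$, the equation becomes

$$
\frac1{2\sigma}=\int_0^\infty\Big[1+p\Big(\frac\xi v-1\Big)\Big]g(\xi\tau,\tau)\,d\tau .\tag{14}
$$

For any speed write $\tilde\xi=\sqrt{\xi^2+4}$, so that $g(\xi\tau,\tau)=G(\tilde\xi\tau,\tau)$. For a constant speed the right side of (14) equals $1/\tilde v$, which forces $v=c$.

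As $v\to M$, the bracket is bounded above by $\xi/M\le\tilde\xi/\tilde M$, up to a vanishing error. As $v\to m$, it is likewise bounded below by $\xi/m\ge\tilde\xi/\tilde m$. Hence

$$
\frac{\inf_TJ}{\tilde m}\le\frac1{2\sigma}\le\frac{\sup_TJ}{\tilde M},\qquad J=\int_0^\infty f(\zeta)\frac{d\tau}\tau .\tag{15}
$$

Here $f(\zeta)=\zeta\omega(\zeta)$, $\omega$ is the standard normal density, $\zeta=\tilde d/\sqrt{2\tau}$, and $\tilde d=\sqrt{d^2+4\tau^2}$. By the Cauchy–Schwarz inequality, $0\le\tilde d'\le\tilde M$. Also $\tilde d\ge\tilde m\tau$.

Put $Q=\tilde M/\tilde m$. We will prove

$$
Q^{-1/2}\le J\le1+\sqrt{\frac2{\pi e}}\,\ln Q .\tag{16}
$$

Equations (15) and (16) give $\sqrt Q\le1+\sqrt{2/\pi e}\,\ln Q$. But $\sqrt Q\ge1+\frac12\ln Q$ and $\pi e>8$. Therefore $Q=1$, and $X'\equiv c$.

*Upper bound.* The function $f$ is unimodal with its maximum at $\zeta=1$, and $\tilde m\sqrt{\tau/2}\le\zeta\le\tilde M\sqrt{\tau/2}$. The ranges $\tau<2/\tilde M^2$ and $\tau>2/\tilde m^2$ contribute at most $2\int_0^1\omega$ and $2\int_1^\infty\omega$, which sum to one. The remaining range contributes at most $2\omega(1)\ln Q$.

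*Lower bound.* Assume $Q>1$, since otherwise $J=1$. Let $\tau_2$ be the first lag at which $\zeta=1$, and define

$$
d_*(\tau)=\max\{\tilde m\tau,\ \tilde d(\tau_2)+\tilde M(\tau-\tau_2)\},\qquad \zeta_*=d_*/\sqrt{2\tau}.
$$

For $\tau\le\tau_2$ we have $\zeta_*\le\zeta\le1$. For $\tau\ge\tau_2$ we have $\sqrt{\tau_2/\tau}\le\zeta\le\zeta_*$ and $\zeta_*\ge\sqrt{\tau/\tau_2}$, so that $1/\zeta_*\le\zeta\le\zeta_*$. For $\zeta_*\ge1$,

$$
\ln\frac{f(1/\zeta_*)}{f(\zeta_*)}=\sinh(2\ln\zeta_*)-2\ln\zeta_*\ge0 .
$$

Thus $f(\zeta)\ge f(\zeta_*)$ in both ranges.

The path $d_*$ has slope $\tilde m$ up to some lag $\tau_3$, and equals $\tilde M\tau-B$ afterwards, with $B=(\tilde M-\tilde m)\tau_3$. On the second part, the substitution $\hat\zeta=(\tilde M\tau+B)/\sqrt{2\tau}$ gives $f(\zeta_*)\,d\tau/\tau=2e^{\tilde MB}\omega(\hat\zeta)\,d\hat\zeta$. With $u=\tilde m\sqrt{\tau_3/2}$ we obtain

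$$
J\ge\Phi(Q,u)=2\int_0^u\omega+2\omega(u)\,\mathcal M\big((2Q-1)u\big),
$$

where $\mathcal M(\zeta)=\omega(\zeta)^{-1}\int_\zeta^\infty\omega$ is Mills' ratio. We use the identity $\mathcal M'=\zeta\mathcal M-1$ and Birnbaum's inequality $\mathcal M^2+\zeta\mathcal M\ge1$ for $\zeta\ge0$ [14].

Note that $\Phi=1$ when $Q=1$, $u=0$, or $u=\infty$. Suppose $\sqrt Q\,\Phi<1$ somewhere on a rectangle $[1,Q_0]\times[0,\infty]$. At its minimum we then have $Q>1$, $0<u<\infty$, $\Phi_u=0$, and $\partial_Q(\sqrt Q\,\Phi)\le0$. Direct differentiation gives

$$
\Phi_u=4(Q-1)\,\omega(u)\,(2Qu\mathcal M-1),\qquad \Phi_Q=4u\,\omega(u)\,[(2Q-1)u\mathcal M-1].
$$

At the minimum, therefore, $\mathcal M=1/(2Qu)$ and $\Phi_Q=-2u\omega(u)/Q$. Birnbaum's inequality becomes $\mathcal M^2\ge1/(2Q)$, that is, $\mathcal M\ge u$. Hence

$$
\Phi>4u\,\omega(u)=-2Q\Phi_Q ,
$$

which contradicts $\partial_Q(\sqrt Q\,\Phi)\le0$. This proves (16).

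Compactness again makes the result robust. Given $\delta$, there are $T_2,e_2>0$ such that $|X'(T)-c|<\delta$ for every $V$-Lipschitz path with $X'\ge v_0$ and $|X'-\mathcal V_0|\le e_2$ on $[T-T_2,T+T_2]$.

### B. Completion of the proof

Choose $a>a_0+V(T_1+T_2)$ so large that the walls contribute less than $e_2/2$ to (5) at distances beyond $a-VT_2$. Choose $\Lambda_0>2a$ so large that the opposite wall contributes less than $e_1/2$ during a collision. We also require that the prescribed past be running and satisfy $|X'-\mathcal V_0|\le e_2$ on $[-T_2,0]$. Finally, choose $\varepsilon$ small.

By Sec. IV A, the pulse runs until it is at distance $a_0$ from a wall. By Sec. IV B, within time $T_1$ it is running away from that wall. It then runs to the other wall, and the argument repeats. This proves (ii), with $T_*=T_1+2a/v_0$. Section V A gives (iii).

Small changes of $\gamma$ and $\theta$ change $\mathcal V$ by a uniformly small amount, which the error tolerances absorb. The estimates of Sec. III B are uniform on compact parameter sets. This gives local uniformity and completes the proof. ∎

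The threshold is sharp. The reduction in Sec. III does not use $\sigma>1$, and applies to any $V$-Lipschitz past that stays at least unit distance from the walls. From its definition,

$$
|\mathcal V_0|\le\frac{\gamma}{1+2\theta}\sup|X'| .
$$

For $\sigma<1$, every solution on $\mathbb R$ with bounded speed is therefore at rest. By compactness, the speed of the RD pulse is then arbitrarily small at late times and far from the walls, once $\varepsilon$ is small.

## VI. Merging collisions

A weaker conclusion holds for any number of pulses, whether or not they merge or are symmetric, and for every $D_I\ge0$.

**Proposition.** *Let $\kappa=k_N/k_I$ and $A^2>4(1+\kappa A)$. There is $\delta_0=\delta_0(A,\kappa)>0$ such that the following holds when $D_N\le L^2$ and $L^4\le\delta_0D_N$. If a nonnegative solution initially satisfies*

$$
\bar N>A/2,\qquad \bar I\le\kappa A,\qquad N\le AL^2/D_N,\qquad |S-\bar S|\le\delta_0,
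$$

*then $\bar N>A/2$ for all time.*

*Proof.* Conservation gives $\bar N\le A$, and hence $\bar I\le\kappa A$ for all time. As long as $S\le A+1$, let $K$ be the largest value of $N$ so far. Duhamel's formula over a time $1/[2(A+1)K]$, or from $t=0$ if that is shorter, gives

$$
K\le CL^2/D_N+CL\sqrt{K/D_N}+K/2 ,
$$

with $C$ depending only on $A$. Thus $K\le CL^2/D_N$, and the reaction term has $L^1$ norm at most $CL^3/D_N$.

On mean-free functions, the Neumann heat semigroup maps $L^1$ to $L^\infty$ with norm at most $Ct^{-1/2}e^{-\pi^2t/L^2}$. It follows that $|S-\bar S|\le C(\delta_0+L^4/D_N)\le C\delta_0$, so $S<A+1$ persists. For $\bar N$ near $A/2$, the Cauchy–Schwarz inequality now gives

$$
\bar N_t\ge(A-\bar N-C\delta_0)\frac{\bar N^2}{1+\kappa A}-\bar N .
$$

For small $\delta_0$, the right side is positive at $\bar N=A/2$. ∎

## VII. Discussion

We have shown that the actin model of Ref. [1] supports pulses that keep their shape and speed through infinitely many collisions. The numerical observation of robust survival is thereby complemented by a theorem with an explicit threshold and speed. Unlike the analyses of Refs. [4–6], it does not require proximity to the drift bifurcation.

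The proof separates the roles of the two feedbacks. Mass conservation produces the last term in (10). If the monomer level were held fixed, this term would be absent, and $w$ would be an unstable nucleation droplet with eigenvalue $5/4$. Conservation turns that droplet into a stable particle. The inhibitor propels the particle, and reverses it by accumulating at a wall.

The result has three limits. (*i*) It is asymptotic and $k_*$ is not explicit, so we do not claim that it covers the simulated values $D_N\approx0.1$, $k_I=0.3$. (*ii*) It treats collisions with walls and mirror-symmetric pairs, but not unequal pulses competing for monomers. (*iii*) It needs $D_I>0$, and its pulses turn without merging, a scenario that Ref. [2] distinguishes from merging crossover. For merging collisions we have proved only that the filaments cannot be extinguished, under the conditions of Sec. VI. Proving that distinct pulses re-emerge from a merged state, or that new ones nucleate there, remains open.
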